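\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\G}{{\cal G}}

\begin{document}

\title{Classical statistical simulation of quantum field theory at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a classical theory with local complex noises whose unweighted
averages equal the time-ordered $n$-point functions of $\phi^4$ theory on a
spatial lattice. The equality is exact at every coupling, in every dimension
and for all real times, and all moments of the smeared classical field are
finite. In $1+1$ dimensions, for product initial states, the moments are
bounded uniformly in the volume. The construction extends to lattice fermions
and gauge fields. We also show that an earlier perturbative proposal fails at
first order, and we replace it by a Klein--Gordon equation with Poisson noises
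which is correct to all orders.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field fluctuates at every point, even in the vacuum, and one may try
to imitate these fluctuations by applying random kicks to a classical field.
The aim is a complex classical field $\phi$, evolving in physical time by a
local rule, for which
\begin{align}
 \langle \phi(x_1,t_1)\cdots\phi(x_n,t_n)\rangle
 =\Tr\big[\varrho\,{\rm T}\,\hat\phi(x_1,t_1)\cdots\hat\phi(x_n,t_n)\big]
 \label{goal}
\end{align}
for every $n$. Here $\varrho$ is the quantum state, and the left side is an
ordinary probability average with no weight or sign attached to a history. We
prove \eqref{goal} for $\phi^4$ theory on a spatial lattice at arbitrary
coupling, with finite variance at all times.

The problem was posed in this form by Hirayama~\cite{Hirayama}, who shifted
the field by one complex Gaussian noise and drove it by the conjugate noise.
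This reproduces the free theory, and it was claimed to reproduce perturbation
theory as well. We will see that the latter claim is incorrect. The classical
statistical approximation~\cite{AartsSmit,Polkovnikov} omits a quantum vertex,
while stochastic quantization and the complex Langevin
method~\cite{ParisiWu,ASS} need a fictitious time.

The closest unweighted methods come from quantum optics. The positive-$P$
representation~\cite{DG} is a diffusion in a complexified phase space. Its
trajectories can run away, and boundary terms can then make the averages
wrong~\cite{GGD}. A recent version for spins~\cite{Ferrier} uses non-Hermitian
one-site matrices of unit trace, as we will do. It is found numerically to be
accurate when dissipation keeps the trajectories stable. Plimak
{\it et al.}~\cite{Plimak} represented the quantum vertex by complex
third-order noises in discrete time. Their sampling noise diverges as the time
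step vanishes, and they left open whether a corresponding continuous-time
process can be defined. Related limits of complex random walks are studied
in~\cite{Drummond14,BM}.

These instabilities can be avoided by giving each history a weight or a
fluctuating norm. Examples are stochastic wave functions, for which finite
variance is proved~\cite{CCD}, stochastic gauges~\cite{DD}, and jump processes
with signs or phases~\cite{OP,Loio,Frame}. The weight belongs to the whole
system, so these methods do not give \eqref{goal}. It is also known that a
complex weight can be traded for a probability on a complexified
space~\cite{Salcedo,Weingarten}, but this supplies no local time evolution.

To our knowledge, no earlier construction for an interacting field is at once
local, unweighted, and proved to be exact with finite variance for all times.
Our main device is a random jump which is unbiased but multiplies the product
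of the local amplitudes by at most a constant. We introduce the noises in
sec.\,\ref{noise} and correct the perturbative statement in sec.\,\ref{pert}.
The main result is derived in sec.\,\ref{finite}. Other fields are treated in
sec.\,\ref{other}, and sec.\,\ref{summary} discusses the limitations.

\section{Complex Poisson noises}
\label{noise}

We set $\hbar$ and the lattice spacing to one. Space is a finite box
$\Gamma\subset\mathbb Z^d$ with at least two sites and free boundaries. Time is
continuous, and
\begin{align}
 H=\sum_x\Big[\frac12\hat\pi_x^2+\frac12\hat\phi_x(K\hat\phi)_x
 +\frac\lambda4\hat\phi_x^4\Big],\qquad K=-\Delta+m^2 .
 \label{H}
\end{align}
The classical fields will contain delta functions of time. We therefore smear
them with a continuous function $j$,
\begin{align}
 \Phi_t=\sum_x\int_0^t\!ds\,j(x,s)\phi(x,s),\qquad
 \|j\|=\sum_x\sup_s|j(x,s)| .
\end{align}
With $\hat\phi_j(s)=\sum_xj(x,s)e^{iHs}\hat\phi_xe^{-iHs}$, the corresponding
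time-ordered product is
\begin{align}
 {\rm T}\hat\Phi_t^n=n!\int_{t>t_1>\dots>t_n>0}\!\!dt_1\cdots dt_n\,
 \hat\phi_j(t_1)\cdots\hat\phi_j(t_n).
\end{align}
Equation \eqref{goal} means
$\langle\Phi_t^n\rangle=\Tr[\varrho\,{\rm T}\hat\Phi_t^n]$ for all $j$.
Products with different test functions follow by polarization.

At each site we take independent Poisson times $t_k>0$ of unit rate. Each time
carries two independent variables. The first is a complex Gaussian $\zeta$ with
$\langle\zeta^*\zeta\rangle=1$ and $\langle\zeta\rangle=\langle\zeta^2\rangle=0$.
The second is $\eta=2e^{i\alpha}$, where $\alpha$ has the density
$(1+\cos\alpha)/2\pi$. Thus $\langle\eta\rangle=1$ and $\langle\eta^l\rangle=0$
for $l\ge2$, which is a simple positive representation in the sense
of~\cite{Salcedo}. For polynomials $f$ and $g$,
\begin{align}
 \langle\zeta^{*l}f(p+\zeta)\rangle=f^{(l)}(p),\qquad
 \langle g(\eta)\rangle=g(0)+g'(0).
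 \label{rules}
\end{align}
The noises at the site $x$ are
\begin{align}
 J(x,t)=\sum_k\zeta_k\,\delta(t-t_k),\qquad
 \tilde J_l(x,t)=\sum_k\eta_k\zeta_k^{*l}\,\delta(t-t_k),\quad l=1,2 .
\end{align}

Consider first $\lambda=0$ and $m^2>0$, and put $\omega=\sqrt K$. We solve
\begin{align}
 (\partial_t^2+K)\chi=J,\qquad \phi=\chi-\frac i2\tilde J_1 ,
\end{align}
forward in time. The initial values of $\chi$ and $p=\dot\chi$ are drawn from
the Wigner function of the free vacuum. They are independent real Gaussians
with covariances $1/2\omega$ and $\omega/2$. The noises $J$ and $\tilde J_1$
have zero mean, and their only nonzero pair correlation is
$\langle J(x,t)\tilde J_1(y,s)\rangle=\delta_{xy}\delta(t-s)$. Hence
\begin{align}
 \langle\phi(x,t)\phi(y,s)\rangle
 =\Big[\frac{\cos\omega(t-s)}{2\omega}-\frac{i\sin\omega|t-s|}{2\omega}\Big]_{xy}
 =\Big[\frac{e^{-i\omega|t-s|}}{2\omega}\Big]_{xy},
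\end{align}
which is the Feynman propagator $D_F$. The higher functions are included in the
next section.

\section{Interacting theory in perturbation expansion}
\label{pert}

We first examine the proposal of~\cite{Hirayama}. There $\phi_0$ is a complex
Gaussian field with covariance $D_F$, and, in spacetime notation,
\begin{align}
 \phi(x)=\phi_0(x)-i\lambda\int\!d^4y\,D_F(x-y)\phi^3(y).
\end{align}
At first order any one of the external fields can supply the vertex. Therefore
\begin{align}
 \langle\phi(x_1)\cdots\phi(x_4)\rangle_{\rm conn}
 =4\times(-6i\lambda)\int\!d^4y\prod_{i=1}^4D_F(x_i-y)+O(\lambda^2),
\end{align}
which is four times the quantum result. The tadpole in the 2-point function is
likewise counted twice. A 6-point tree is counted $3\cdot3+3+3=15$ times,
because its two vertices come either from two external fields or from the same
one. Since $15\ne4^2$, rescaling $\lambda$ does not repair even the tree graphs.

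We use instead the initial value problem
\begin{align}
 (\partial_t^2+K)\chi+\lambda\chi^3=J+\frac\lambda4\tilde J_2\,\chi,
 \qquad \phi=\chi-\frac i2\tilde J_1,
 \label{KG}
\end{align}
with the initial data of sec.\,\ref{noise}. The field $\chi$ is continuous, so
the product $\tilde J_2\chi$ is unambiguous. The coefficients of the expansion
of $\chi$ in $\lambda$ solve a triangular system of linear equations. On a
finite time interval each coefficient of $\chi$, $p$ and $\Phi$ is therefore
bounded by a polynomial in the size of the initial data and in
$\sum_k(1+|\zeta_k|^2)$. All its moments are finite, so we may differentiate
averages order by order.

For a polynomial $f(\chi,p)$ let $G_n[f]=\langle\Phi_t^nf(\chi(t),p(t))\rangle$.
An event at $x$ produces the jumps
\begin{align}
 p_x\to p_x+\zeta+\frac\lambda4\eta\zeta^{*2}\chi_x,\qquad
 \Phi\to\Phi-\frac i2j(x,t)\,\eta\zeta^* .
\end{align}
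By \eqref{rules}, only the term linear in $\eta$ contributes to the mean change
of $\Phi^nf$. That change is
$\frac\lambda4\Phi^n\chi_x\partial_{p_x}^3f-\frac i2nj\Phi^{n-1}\partial_{p_x}f$.
Adding the motion between events, we find
\begin{align}
 \partial_tG_n[f]&=G_n[{\cal M}f]
 +n\sum_xj(x,t)\,G_{n-1}\Big[\Big(\chi_x-\frac i2\partial_{p_x}\Big)f\Big],
 \label{hier}\\
 {\cal M}&=\sum_x\Big[p_x\partial_{\chi_x}
 -\big((K\chi)_x+\lambda\chi_x^3\big)\partial_{p_x}
 +\frac\lambda4\chi_x\partial_{p_x}^3\Big].
\end{align}
Let $\hat f$ be the Weyl-ordered operator with symbol $f$. By Moyal's
formula~\cite{Moyal}, $i[H,\hat f]$ has the symbol ${\cal M}f$, and
$\hat f\hat\phi_x$ has the symbol $(\chi_x-\frac i2\partial_{p_x})f$. The free
vacuum expectation values of $\hat f(t)\,{\rm T}\hat\Phi_t^n$ thus obey
\eqref{hier}, with the same initial values.

The solution is unique as a power series in $\lambda$. Indeed, the free part of
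${\cal M}$ preserves the finite-dimensional space of polynomials of degree at
most $D$, for each $D$. All other terms in \eqref{hier} involve a lower order
in $\lambda$ or a smaller $n$. Induction on these two numbers gives uniqueness,
and $f=1$ gives the following result.

\medskip\noindent{\bf Result 1.}
{\it For $m^2>0$ and the free vacuum as initial state, the solution of
\eqref{KG} satisfies \eqref{goal} to all orders in $\lambda$. Every
perturbative coefficient of $\Phi_t$ has finite moments of all orders.}
\medskip

The proof also allows a coupling which is switched on gradually. Equation
\eqref{KG} realizes the third-order noise of~\cite{Plimak} as an ordinary
process in continuous time. We claim nothing about it at finite $\lambda$,
because complex solutions of the cubic equation can blow up.

\section{Interacting theory at finite coupling}
\label{finite}

Now let $\lambda>0$ and $m^2\in\mathbb R$ be arbitrary. We change the classical
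variables so that no blow-up is possible. Write
\begin{align}
 H&=\sum_xh_x+\sum_{b=\{x,y\}}W_b,\qquad
 h=\frac12\hat\pi^2+\frac\lambda4\hat\phi^4,\\
 W_b&=\frac12(\hat\phi_x-\hat\phi_y)^2
 +\frac{m^2}2\Big(\frac{\hat\phi_x^2}{d_x}+\frac{\hat\phi_y^2}{d_y}\Big),
\end{align}
where $b$ runs over the bonds and $d_x$ is the number of neighbors of $x$.

We use a standard consequence of global ellipticity~\cite{NR}. The operator $H$
is essentially self-adjoint on the Schwartz space, and this space equals
$\bigcap_kD(H^k)$ with the same topology. The same holds for $\sum_xh_x$. In
particular $e^{-iHt}$ and $\hat\phi_x$ act continuously on this space, and it
contains the eigenvectors of $H$.

Let $|u\rangle$, $u=0,1,\dots$, be the eigenvectors of $h$, with energies
$E_u\asymp(1+u)^{4/3}$. In the Appendix we prove that, for some $\theta_0>0$,
\begin{align}
 \sum_u|\langle u|\hat\phi^r|v\rangle|\,e^{\theta_0|u-v|}\le C(1+v)^{r/3},
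 \qquad r=1,2 .
 \label{decay}
\end{align}

\subsection{Classical variables}

For a pair $a=(u,v)$ put $|a|=u+v$, and write $0$ for $(0,0)$. Define
\begin{align}
 e_0=|0\rangle\langle0|,\qquad
 e_a=|u\rangle\langle v|-\delta_{uv}e_0\quad(a\ne0).
\end{align}
Then $\Tr e_a=\delta_{a0}$ and $[h,e_a]=(E_u-E_v)e_a$. An operator on a set of
sites is expanded in the products $e_{\bf a}=\bigotimes_xe_{a_x}$, and we set
\begin{align}
 X=\sum_{\bf a}X_{\bf a}e_{\bf a},\qquad
 \|X\|_\theta=\sum_{\bf a}|X_{\bf a}|\,e^{\theta\sum_x|a_x|}.
\end{align}
Note that $X_{\bf 0}=\Tr X$.

The classical state at the site $x$ consists of two integers $a_x=(u_x,v_x)$
and one complex number $w_x$, with $w_x=0$ if $a_x=0$. We abbreviate
\begin{align}
 \rho_x=e_0+w_xe_{a_x},\qquad \chi_x=\Tr(\hat\phi\rho_x),\qquad
 N_x=1+|w_x|,\qquad \ell_x=|a_x| .
\end{align}
For a set $S$ of sites let $\rho_S=\bigotimes_{x\in S}\rho_x$,
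$N_S=\prod_{x\in S}N_x$ and $\ell_S=\sum_{x\in S}\ell_x$. In every configuration
$\Tr\rho_S=1$ and $\|\rho_S\|_\theta\le N_Se^{\theta\ell_S}$.

Passing between the $e_a$ and the matrix units $|u\rangle\langle v|$ changes the
norm by at most a factor 2 per site. Hence \eqref{decay} provides a constant
$C_0$, independent of $\Gamma$, such that for $0\le\theta\le\theta_0$
\begin{align}
 \|[W_b,\rho_b]\|_\theta&\le\nu(\ell_b)N_be^{\theta\ell_b},\nonumber\\
 \|\hat\phi\rho_x\|_\theta&\le\nu(\ell_x)N_xe^{\theta\ell_x},
 \qquad \nu(\ell)=C_0(1+\ell)^{2/3}.
 \label{nu}
\end{align}
In particular $|\chi_x|\le R_x$, where $R_x=\nu(\ell_x)N_x$.

We call a state $\varrho$ admissible if $\|\varrho\|_\theta<\infty$ for some
$\theta>0$. After decreasing $\theta_0$ we may take $\theta=\theta_0$. Every
eigenstate $\Omega$ of $H$, including the interacting vacuum, is admissible. To
see this, write the eigenvalue equation in the product basis as
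\begin{align}
 \Big(\sum_xE_{u_x}-E\Big)\Omega_{\bf u}=-\sum_b(W_b\Omega)_{\bf u}.
\end{align}
Take absolute values, multiply by $g_k({\bf u})=e^{\theta_0\min(|{\bf u}|,k)}$
with $|{\bf u}|=\sum_xu_x$, and sum. The sums converge because $\Omega_{\bf u}$
decreases faster than any power. By \eqref{decay},
\begin{align}
 \sum_{\bf u}g_k({\bf u})|\Omega_{\bf u}|
 \Big[\Big|\sum_xE_{u_x}-E\Big|-C_\Gamma(1+|{\bf u}|)^{2/3}\Big]\le0 ,
\end{align}
with $C_\Gamma$ independent of $k$. The bracket exceeds 1 outside a finite set.
Letting $k\to\infty$ gives
$\sum_{\bf u}e^{\theta_0|{\bf u}|}|\Omega_{\bf u}|<\infty$, as required.

\subsection{Noises and equation of motion}

Let $X$ be an operator on $S$ with $\Tr X=1$ and $\|X\|_0\le M$, so that
$M\ge1$. By a {\it draw from} $(X,M)$ we mean the following random
configuration on $S$.

Choose labels ${\bf a}\ne{\bf 0}$ with probability $|X_{\bf a}|/M$, and
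${\bf a}={\bf 0}$ with the remaining probability. Suppose that $s\ge1$ sites
receive a nonzero label. On those sites take $|w_x|=M^{1/s}$, with phases
uniformly distributed subject to
\begin{align}
 \prod_{x:\,a_x\ne0}w_x=M\frac{X_{\bf a}}{|X_{\bf a}|}.
\end{align}
Any $s-1$ of these phases are independent and uniform. The product of the $w_x$
over a nonempty proper subset therefore has zero mean. Given ${\bf a}\ne{\bf0}$,
the mean of $\rho_S$ is $e_{\bf 0}+M(X_{\bf a}/|X_{\bf a}|)e_{\bf a}$. Averaging
over ${\bf a}$ and using $(1+M^{1/s})^s\le2^sM$, we obtain
\begin{align}
 \langle\rho_S\rangle=X,\qquad N_S\le2^{|S|}M,\qquad
 \langle e^{\theta\ell_S}\rangle\le1+\frac{\|X\|_\theta}M .
 \label{draw}
\end{align}
The middle bound holds for every outcome and is linear in $M$.

The initial configuration is a draw from $(\varrho,\|\varrho\|_{\theta_0})$. For
a product state we draw each site independently in the same way. The evolution
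has three rules.
\begin{enumerate}
\item Between events the labels are constant and
$\dot w_x=-i(E_{u_x}-E_{v_x})w_x$.
\item Each bond has events at the rate $\nu(\ell_b)$. At an event its two sites
are replaced by a draw from $(X,3N_b)$, where
\begin{align}
 X=\rho_b-\frac i{\nu(\ell_b)}[W_b,\rho_b].
\end{align}
\item Each site has events at unit rate. At an event we pick $z$ uniformly on
the unit circle, and replace the site by a draw from $(X,3N_x)$, where
\begin{align}
 X=\rho_x+\frac z{R_x}(\hat\phi-\chi_x)\rho_x .
\end{align}
\end{enumerate}
The classical field is
\begin{align}
 \phi(x,t)=\chi_x(t)+\sum_kR_x(t_k-)\,z_k^*\,\delta(t-t_k),
 \label{field}
\end{align}
where the sum runs over the events of rule 3 at $x$. As in~\cite{Hirayama}, a
noise drives the system and its conjugate is added to the field.

The rules are local, and they do not depend on time, on $j$ or on $n$. Let $c$
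denote the bond or site of an event. In both cases $\Tr X=1$, and \eqref{nu}
gives $\|X\|_\theta\le3N_ce^{\theta\ell_c}$. The draws are therefore well
defined. By \eqref{draw}, the new values obey
\begin{align}
 N_c'\le12N_c,\qquad
 \langle e^{\theta\ell_c'}\rangle\le2e^{\theta\ell_c}
 \qquad(0\le\theta\le\theta_0).
 \label{jump}
\end{align}

\subsection{Finiteness of the moments}

We use the Lyapunov method for piecewise deterministic
processes~\cite{Davis,MT}. Fix a final time $\tau$ and a power $q\ge1$, and set
\begin{align}
 F_S=N_S^q\,e^{\theta(t)\ell_S},\qquad
 \theta(t)=\theta_0-\epsilon t,\qquad \epsilon=\frac{\theta_0}{2\tau}.
\end{align}
Let $\G$ be the generator of the process, including $\partial_t$.

Rule 1 does not change $N_x$ or $\ell_x$. By \eqref{jump}, an event inside $S$
multiplies the mean of $F_S$ by at most $B=2\cdot12^q$. Let $\partial S$ be the
set of bonds with exactly one end in $S$. After an event on $b\in\partial S$ the
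mean of $F_S$ is at most $BF_{S\cup b}$, because $F_S\le F_{S\cup b}$. With
$B_1=B(1+2dC_0)$ it follows that
\begin{align}
 \G F_S\le F_S\sum_{x\in S}\big[B_1(1+\ell_x)^{2/3}-\epsilon\ell_x\big]
 +B\sum_{b\in\partial S}\nu(\ell_b)F_{S\cup b}.
 \label{lyap}
\end{align}
Since $2/3<1$, the number
\begin{align}
 c_1=\sup_{\ell\ge0}\big[B_1(1+\ell)^{2/3}-\epsilon\ell/2\big]
\end{align}
is finite, and $c_1\le C_q(1+\tau^2)$. For $S=\Gamma$ there is no boundary term,
so $\G F_\Gamma\le c_1|\Gamma|F_\Gamma$.

Stop the process when $\ell_\Gamma$ first exceeds $k$. Until then the rates are
bounded, and the stopped $e^{-c_1|\Gamma|t}F_\Gamma$ is a nonnegative
supermartingale. Its initial mean is finite by \eqref{draw}. The probability of
stopping before $\tau$ is thus $O(e^{-\theta_0k/2})$. Hence only finitely many
events occur before $\tau$, with probability one. Fatou's lemma gives
\begin{align}
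 \langle F_\Gamma(t)\rangle\le e^{c_1|\Gamma|t}\langle F_\Gamma(0)\rangle,
 \qquad t\le\tau .
 \label{mom}
\end{align}

This controls the field \eqref{field}. For $r\ge1$ take $q=2r$, so that
$|\chi_x|^{2r}\le R_x^{2r}\le CF_x$. Let ${\cal N}$ be the Poisson number of
events of rule 3 at $x$ before $\tau$. H\"older's inequality gives
$(\sum_kR_x)^r\le{\cal N}^{r-1/2}(\sum_kR_x^{2r})^{1/2}$, and hence
\begin{align}
 \Big\langle\Big(\sum_kR_x(t_k-)\Big)^r\Big\rangle
 \le\langle{\cal N}^{2r-1}\rangle^{1/2}
 \Big(\int_0^\tau\!dt\,\langle R_x(t)^{2r}\rangle\Big)^{1/2}.
 \label{smear}
\end{align}
All moments of $\sup_{t\le\tau}|\Phi_t|$ are therefore finite.

We can also remove the volume from the bound. Let $\varrho=\bigotimes_x\varrho_x$
with $\|\varrho_x\|_{\theta_0}\le A$. Fix a site $x_0$ and define
\begin{align}
 \Psi=\sum_Se^{-\beta(t)|S|}F_S,
\end{align}
where $S$ runs over the connected sets containing $x_0$. The number of these
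sets of size $s$ is at most exponential in $s$, and
$\langle F_S(0)\rangle\le[2(2A)^q]^{|S|}$. We can thus choose $\beta(0)=\beta_0$,
independent of $\Gamma$ and $\tau$, so that $\langle\Psi(0)\rangle\le1$.

Insert \eqref{lyap}, and assign each boundary term to the larger set. This gives
\begin{align}
 \G\Psi\le\sum_Se^{-\beta|S|}F_S\Big\{
 \sum_{x\in S}\big[B_1(1+\ell_x)^{2/3}-\epsilon\ell_x-\dot\beta\big]
 +Be^\beta\sum_{(S',b)}\nu(\ell_b)\Big\}.
 \label{cluster}
\end{align}
The last sum is over connected $S'\ni x_0$ and $b\in\partial S'$ with
$S'\cup b=S$.

For $d=1$ the set $S$ is an interval, and that sum has at most two terms. Take
$\beta=\beta_0+c_1t$. The braces are then at most
\begin{align}
 c_2=\sup_{\ell\ge0}\big[2Be^{\beta(\tau)}\nu(\ell)-\epsilon\ell/2\big]<\infty .
\end{align}
The supermartingale argument gives
$\langle F_{x_0}(t)\rangle\le e^{\beta(\tau)+c_2\tau}$, for any $\tau$ and any
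length of the chain.

For $d\ge2$ the sum has at most two terms for each bond in $S$. Take
$\beta=\beta_0+t/\tau$. The braces are at most
\begin{align}
 \sum_{x\in S}\Big[(B_1+4dC_0Be^{\beta_0+1})(1+\ell_x)^{2/3}
 -\frac{1+\theta_0\ell_x/2}\tau\Big].
\end{align}
This is negative when $\tau$ is below a threshold independent of $\Gamma$, and
then $\langle F_{x_0}(t)\rangle\le e^{\beta_0+1}$. In both cases \eqref{smear}
and Minkowski's inequality bound $\langle|\Phi_\tau|^r\rangle/\|j\|^r$ uniformly
in $\Gamma$.

\subsection{The $n$-point functions}

We apply $\G$ to $\Phi^n\rho_\Gamma$. Rule 1 and the first term of \eqref{field}
contribute
\begin{align}
 -i\Phi^n\sum_x[h_x,\rho_\Gamma]+n\Phi^{n-1}\sum_xj(x,t)\chi_x\rho_\Gamma .
\end{align}
By the first relation of \eqref{draw}, rule 2 contributes
$-i\Phi^n\sum_b[W_b,\rho_\Gamma]$. For rule 3 at $x$ we average first over the
draw and then over $z$, and get
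\begin{align}
 \Big\langle(\Phi+jR_xz^*)^n
 \Big(1+\frac z{R_x}(\hat\phi_x-\chi_x)\Big)\Big\rangle_z\rho_\Gamma
 -\Phi^n\rho_\Gamma
 =nj\,\Phi^{n-1}(\hat\phi_x-\chi_x)\rho_\Gamma .
\end{align}
The terms with $\chi_x$ cancel, and we are left with
\begin{align}
 \G(\Phi^n\rho_\Gamma)=-i\Phi^n[H,\rho_\Gamma]
 +n\Phi^{n-1}\sum_xj(x,t)\hat\phi_x\rho_\Gamma .
 \label{gen}
\end{align}

Taking the average of such an identity is the step at which boundary terms
arise in the positive-$P$ method. Here it is justified by \eqref{mom}. For each
coefficient of $\Phi^n\rho_\Gamma$, the drift, the rates and the sizes of the
jumps are bounded by polynomials in $|\Phi|$, $N_\Gamma$ and $\ell_\Gamma$. These
have bounded means on $[0,\tau]$. The compensated sum of the jumps is therefore
a true martingale. Moreover, the Schwarz inequality gives
\begin{align}
 \sup_{t\le\tau}\big\langle\|\Phi_t^n\rho_\Gamma(t)\|_{\theta_0/4}\big\rangle<\infty .
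\end{align}
The maps $[H,\cdot\,]$ and $\hat\phi_x\cdot$ are bounded from
$\|\cdot\|_\theta$ to $\|\cdot\|_{\theta'}$ for $0\le\theta'<\theta\le\theta_0$,
so they commute with the average.

It follows that $Y_n(t)=\langle\Phi_t^n\rho_\Gamma(t)\rangle$ satisfies
\begin{align}
 \dot Y_n=-i[H,Y_n]+n\sum_xj(x,t)\hat\phi_xY_{n-1},\qquad
 Y_n(0)=\delta_{n0}\,\varrho .
\end{align}
This holds first in integral form, and then with a continuous derivative in
$\|\cdot\|_\theta$ for any $0<\theta<\theta_0/4$. Each Schwartz seminorm of
$|u\rangle$ grows polynomially in $u$. The equation therefore holds for the
kernel of $Y_n$ in the Schwartz space, and we may differentiate
$e^{iHt}Y_ne^{-iHt}$. Induction on $n$ gives
\begin{align}
 e^{iHt}Y_n(t)e^{-iHt}=({\rm T}\hat\Phi_t^n)\,\varrho .
\end{align}
Finally we take the trace. Since $\Tr\rho_\Gamma=1$ in every history, the left
side becomes the unweighted average $\langle\Phi_t^n\rangle$. This completes the
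proof of our main result.

\medskip\noindent{\bf Result 2.}
{\it Let $\lambda>0$, $m^2\in\mathbb R$ and $d\ge1$. Let $\varrho$ be an
admissible state, for example the interacting vacuum. Rules 1--3 define a Markov
process for all times, and the field \eqref{field} has the following
properties.

(i) For all $n$, $\tau$ and $j$,
\begin{align}
 \langle\Phi_\tau^n\rangle=\Tr\big[\varrho\,{\rm T}\hat\Phi_\tau^n\big].
\end{align}

(ii) For every $r\ge1$,
$\langle|\Phi_\tau|^r\rangle\le C_{r,\varrho}\|j\|^r\exp[C_r|\Gamma|(1+\tau)^3]$.

(iii) For product states with $\|\varrho_x\|_{\theta_0}\le A$, one has
$\langle|\Phi_\tau|^r\rangle\le C_{r,\tau,A}\|j\|^r$ with a constant independent
of $\Gamma$. This holds for all $\tau$ if $d=1$. If $d\ge2$, it holds for $\tau$
below a positive threshold which depends on $r$ and $A$ but not on $\Gamma$.

The constants may also depend on $\lambda$, $m^2$, $d$ and $\theta_0$.}
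\medskip

The case $n=0$ of \eqref{gen} shows how the field equation survives. With
$p_x=\Tr(\hat\pi\rho_x)$ we have $\G\chi_x=p_x$ and
$\G p_x=-(K\chi)_x-\lambda\Tr(\hat\phi^3\rho_x)$. Each history thus solves a
Klein--Gordon system with a local composite force and with noises of zero mean.

\section{Complex scalar, fermion, and gauge fields}
\label{other}

Result 1 extends to any number of real components with a polynomial on-site
interaction $V$, and so to complex scalars. At an event we take one Gaussian
$\zeta_\alpha$ for each component and a single $\eta$. The jump is
\begin{align}
 p_\alpha\to p_\alpha+\zeta_\alpha+\eta\Big[\partial_\alpha V(\chi)
 -\int_{-1/2}^{1/2}\!ds\,\partial_\alpha V(\chi+is\zeta^*)\Big].
\end{align}
By \eqref{rules}, the jumps and the classical force together generate
$i[V(\chi+\frac i2\partial_p)-V(\chi-\frac i2\partial_p)]$. This is the Moyal
form of $i[V,\cdot\,]$, and the rest of sec.\,\ref{pert} is unchanged.

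To extend Result 2, we assign to each one-site basis vector an integer level,
which replaces $u$ in the norms. The proof used the following properties.
\begin{enumerate}
\item The reference vector $|0\rangle$ has level zero. The number of states and
the energies grow at most polynomially with the level. At sites of infinite
dimension the energies grow at least linearly.
\item Each coupling and each observable acts on a connected set of at most $k$
sites, and each site lies in a bounded number of these sets.
\item These operators obey \eqref{decay} in terms of the total level, with
exponent at most $2/3$ on the right.
\item The vectors with rapidly decreasing components form $\bigcap_lD(H^l)$.
\end{enumerate}
The draw \eqref{draw} was constructed for any number of sites. We use rule 2 for
each coupling, and rule 3 on the support of each observable. The factor 12 in
\eqref{jump} becomes $3\cdot2^k$. In \eqref{cluster} the factor $e^\beta$ becomes
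$e^{(k-1)\beta}$, and each set $b$ occurs at most $2^k$ times. On a chain only a
bounded number of sets, near the ends of $S$, occur. Thus Result 2 holds whenever
properties 1--4 do.

Consider the Kogut--Susskind Hamiltonian~\cite{KS} for $U(1)$ or $SU(N_c)$. The
role of the sites is played by the links, $h$ is the electric energy, and the
$W_b$ are the plaquette terms. As the basis we take the normalized matrix
elements of the irreducible representations, in the Gelfand--Tsetlin basis for
$SU(N_c)$. The level is the modulus of the charge, or the length of the first row
of the Young diagram.

An entry of a link matrix, or its adjoint, has norm at most 1 and changes the
level by at most 1. By the Clebsch--Gordan selection rules~\cite{VK}, it maps a
basis vector to a combination of a bounded number of basis vectors. This gives
property 3 for plaquettes and for Wilson loops of bounded size. Property 4 is
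elliptic regularity on a compact group. Result 2 therefore holds for their
correlation functions, with no truncation of the link Hilbert space. The strong
coupling vacuum is a gauge invariant product state to which (iii) applies.

Lattice fermions have finite-dimensional sites, and we give all their states
level zero. Local even operators are mapped to local spin operators by the
Jordan--Wigner transformation for $d=1$. For $d\ge2$ the Bravyi--Kitaev
encoding~\cite{BK} does the same in the sector of even fermion number. Hopping
terms, gauge couplings and Yukawa couplings to the real scalar then satisfy
properties 1--4. Hence (i) and (ii) hold for correlation functions of local
fermion bilinears. Part (iii) applies when the encoded initial state is a
product. The noises are ordinary complex numbers, whereas~\cite{Hirayama} needed
Grassmann integrals.

\section{Summary and Discussion}
\label{summary}

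We have represented the real-time $n$-point functions of lattice $\phi^4$ theory
as plain averages in a local classical theory, with two integers and one complex
number per site. The representation involves no expansion in the coupling, no
time step, no truncation of the field and no fictitious time. The mean over
${\cal S}$ independent histories is an unbiased estimate with root mean square
error $O({\cal S}^{-1/2})$. For product initial states in $1+1$ dimensions, the
number of histories needed for a local correlation function does not grow with
the volume.

This does not solve the sign problem, which reappears as the growth of the local
amplitudes $w_x$. Our bounds grow quickly with time, and the volume independent
bound for $d=1$ is doubly exponential in $\tau^3$. We have made no numerical
tests. The rules take the spectrum and matrix elements of a single quartic
oscillator as input. Starting exactly in the interacting vacuum also requires its
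wave function for the initial draw, whereas product states need only one-site
data.

Two questions remain open. One is whether a volume independent bound can hold
for all times when $d\ge2$. The other concerns the continuum limit. Our averages
converge whenever the renormalized lattice correlation functions do, since they
are equal, but we have not constructed a limit of the classical process itself.

\appendix
\section{Matrix elements of the quartic oscillator}

We prove \eqref{decay}. By rescaling we may take $h=-\partial_y^2+y^4$. Let
$\psi$ be the real normalized eigenfunction with eigenvalue $E=E_v$. Fix an
integer $k\ge0$, and put $\kappa=k+1$ and $\Lambda=2\max(E^{1/4},\kappa^{1/3})$.

Let $I_s=\|y^s\psi\|^2$. Multiplying the eigenvalue equation by $y^{2s}\psi$ and
integrating gives
\begin{align}
 \|y^s\psi'\|^2+I_{s+2}=EI_s+s(2s-1)I_{s-1}.
\end{align}
We have $I_0=1$, $I_2\le E$ and $I_1\le I_2^{1/2}$. Also $E\le\Lambda^4/2$, and
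$s(2s-1)\le\Lambda^6/2$ for $s\le\kappa$. By induction,
\begin{align}
 \|y^s\psi\|\le\Lambda^s,\qquad \|y^s\psi'\|\le\Lambda^{s+2},\qquad
 0\le s\le\kappa .
 \label{A2}
\end{align}

The eigenvalue equation also gives $(h-E)^l(y\psi)=P_l\psi+Q_l\psi'$, where
$P_0=y$, $Q_0=0$ and
\begin{align}
 P_{l+1}=-P_l''-2(y^4-E)Q_l'-4y^3Q_l,\qquad Q_{l+1}=-2P_l'-Q_l'' .
\end{align}
Thus $\deg P_l\le l+1$ and $\deg Q_l\le l-1$. For $P=\sum_sp_sy^s$ let
$|P|=\sum_s|p_s|\Lambda^s$. If $\deg P\le\kappa$, then
$|P'|\le\kappa|P|/\Lambda$. Using $\kappa\le\Lambda^3$, we find for $l<k$
\begin{align}
 |P_{l+1}|\le\kappa\Lambda\big(|P_l|+8\Lambda^2|Q_l|\big),\qquad
 \Lambda^2|Q_{l+1}|\le\kappa\Lambda\big(2|P_l|+\Lambda^2|Q_l|\big).
\end{align}
Together with \eqref{A2} this yields
\begin{align}
 |E_u-E_v|^k|\langle u|y|v\rangle|\le\|(h-E)^k(y\psi)\|
 \le|P_k|+\Lambda^2|Q_k|\le\Lambda(9\kappa\Lambda)^k .
 \label{A5}
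\end{align}

The Bohr--Sommerfeld formula, which is a theorem for this
potential~\cite{Titchmarsh}, states that $E_u^{3/4}=c_0u+O(1)$ with $c_0>0$. Put
$\delta=|u-v|$ and $\mu=1+\max(u,v)$. For $u>v$ we have
$E_u-E_v\ge E_u^{1/4}(E_u^{3/4}-E_v^{3/4})$. Hence there are $c>0$ and
$\delta_0\ge1$ such that
\begin{align}
 |E_u-E_v|\ge c\,\delta\,\mu^{1/3}\qquad(\delta\ge\delta_0).
\end{align}
Choose $k=\lfloor\gamma\delta\rfloor$ with $0<\gamma\le1/\delta_0$. Then
$\Lambda\le C\mu^{1/3}$, with $C$ independent of $\gamma$. If $k\ge1$, then
$\delta\ge\delta_0$ and $\kappa\le2\gamma\delta$. For small $\gamma$ we therefore
have $9\kappa\Lambda/|E_u-E_v|\le18C\gamma/c\le e^{-1}$. Equation \eqref{A5},
which also covers $k=0$, now gives
\begin{align}
 |\langle u|y|v\rangle|\le\Lambda e^{-k}
 \le C'(1+v)^{1/3}(1+\delta)^{1/3}e^{-\gamma\delta}.
\end{align}
This proves \eqref{decay} for $r=1$ with $\theta_0=\gamma/2$. The case $r=2$
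follows by inserting a complete set of states $|s\rangle$ and using
$1+s\le(1+v)(1+|s-v|)$.

\end{document}
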